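\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newenvironment{proclaim}[1]
  {\par\medskip\noindent{\bf #1} \it}
  {\rm\par\medskip}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[JSJ-decompositions and pairs of pants]
{JSJ-decompositions of finitely presented groups and pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{JSJ-decomposition, slender group, Bass--Serre theory}
\subjclass[2020]{20F65, 20E08, 57M07}

\begin{abstract}
Fujiwara and Papasoglu proved that a finitely presented group has a
JSJ-decomposition over the class of all its slender subgroups. We give a short
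proof of their theorem in its original form. We split the group as far as
possible, as one cuts a surface into pairs of pants. A count of axes shows that
each vertex group either is elliptic in every slender splitting or acts on a
surface, and gluing these surfaces gives the enclosing groups. Beyond
Bass--Serre theory we use only Dunwoody's bound on the number of disjoint tracks
in a finite complex.
\end{abstract}

\maketitle

\section{Introduction}

Jaco--Shalen \cite{JS} and Johannson \cite{J} showed that when incompressible
tori in a closed, orientable, irreducible $3$-manifold cannot be made disjoint,
they lie in a Seifert fibered piece, above crossing curves of its base. The same
thing happens for splittings of groups. This was proved for hyperbolic groups by
Sela \cite{S} and Bowditch \cite{B}, and for cyclic splittings of finitely
presented groups by Rips and Sela \cite{RS}.

A group is \emph{slender} if all its subgroups are finitely generated. Dunwoody
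and Sageev \cite{DS} allowed slender edge groups, provided that the group does
not split over smaller subgroups. Fujiwara and Papasoglu \cite{FP} removed this
proviso. They single out the \emph{minimal} splittings, find a surface in the
product of the trees of two crossing minimal splittings, and enlarge it one
splitting at a time. The process stops by the accessibility theorem of Bestvina
and Feighn \cite{BF}.

The simplest proof we know of is that of Guirardel and Levitt
\cite[Section 6]{GL}, who keep the product of two trees and avoid the
enlargement. They first obtain the decomposition abstractly. Then they study a
flexible vertex group relative to its edge groups, in four steps. They show that
the core of two crossing \emph{minuscule} splittings (their version of minimal)
is symmetric. They build a regular neighborhood from it. Using curves on
orbifolds, they construct a pair of splittings that fills the vertex group.
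Finally they show that all splittings of the vertex group are minuscule.

The proof in this paper needs no filling pair and no regular neighborhood, and
the decomposition and its orbifolds are constructed with no notion of minimal or
minuscule splitting. To see the idea, let $G$ be the group of a closed hyperbolic
surface, $U$ the tree dual to a pants decomposition, and $T$ the tree dual to
another curve. This curve meets a pair of pants in arcs, and each arc has two
ends. In terms of trees, if the pants group $G_v$ is not elliptic in $T$, then
each edge of its smallest invariant subtree lies on the axes of exactly two edge
groups at $v$. Attaching a strip along each axis recovers the pair of pants.

Now let $G$ be any finitely presented group, and let $U$ be a reduced tree with
slender edge groups that cannot be split further. Our main observation
(Proposition \ref{twoaxes}) is that the count is again two, for \emph{every} tree
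$T$ with slender edge groups. A count of zero or one would allow us to split or
reduce $U$, and a count of three or more is impossible because the edge groups of
$T$ are slender. So each vertex group of $U$ that is not elliptic in some $T$ acts
on a surface. We may use a different $T$ at each vertex and glue the results.

The plan of cutting along a maximal family and gluing the pieces back is the one
used for $3$-manifolds by Neumann and Swarup \cite{NS}, who hoped that it would be
useful for groups. Proposition \ref{twoaxes} is a form of the symmetry of the core
in \cite{FP} and \cite[Proposition 6.19]{GL}, with no hypothesis on the second
tree. The exclusion of a count of one is an argument of Shenitzer--Swarup type;
compare \cite[Section 7]{DF} and \cite[Section 2]{W}. The language of domination
and universal ellipticity is that of \cite{GL}, where a maximal splitting also
occurs, as one member of the filling pair.

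Section 2 contains the definitions, including those of minimal splittings and
enclosing groups, which are needed for the statements. In Section 3 we construct
$U$. In Section 4 we count axes and build the orbifolds. In Section 5 we collapse
some edges of $U$ and check that the result has all the properties listed in
\cite[Theorems 5.13 and 5.15]{FP}. They are the following.

\begin{proclaim}{Theorem \ref{main1}.}
A finitely presented group $G$ has a finite graph of groups decomposition
$\Gamma$ with these properties.
\begin{enumerate}
\item Its edge groups are slender.
\item The splitting given by any edge is minimal, and forms an elliptic-elliptic
pair with every minimal splitting.
\item Every maximal enclosing group is conjugate to a vertex group of $\Gamma$,
called an enclosing vertex group. The adjacent edge groups are peripheral in it.
\item Let $T$ be a minimal splitting over a slender group $C$.
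\begin{enumerate}
\item If $T$ forms an elliptic-elliptic pair with every minimal splitting, then
every vertex group of $\Gamma$ is elliptic in $T$.
\item If $T$ forms a hyperbolic-hyperbolic pair with some minimal splitting, then
exactly one enclosing vertex group $S$ contains a conjugate of $C$, and $S$ is the
only vertex group that is not elliptic in $T$. A conjugate of $C$ is the group of
an essential simple closed curve or segment on a base orbifold of $S$. One can
substitute for $S$ a graph of groups, with edge groups conjugate into $C$, so that
all vertex groups become elliptic in $T$.
\end{enumerate}
\end{enumerate}
\end{proclaim}

\begin{proclaim}{Theorem \ref{main2}.}
Let $\Gamma$ be this decomposition and let $T$ be any splitting of $G$ over a
slender group $C$.
\begin{enumerate}
\item If $C$ is elliptic in every minimal splitting, then every vertex group of
$\Gamma$ is elliptic in $T$.
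\item In all cases the non-enclosing vertex groups are elliptic in $T$. One can
substitute for the enclosing vertex groups graphs of groups, with edge groups
conjugate into $C$, so that all vertex groups become elliptic in $T$.
\end{enumerate}
\end{proclaim}

\section{Trees and pairs of splittings}

Throughout, $G$ is finitely presented. Trees are simplicial and actions are
without inversions. We write $G_v$ and $G_e$ for the groups of a vertex and an
edge, and $E(v)$ for the set of edges at $v$. A tree is \emph{slender} if its edge
groups are slender. The group acting is $G$ unless we say otherwise.

A subgroup is \emph{elliptic} in a tree if it fixes a vertex, and
\emph{universally elliptic} if it is elliptic in every slender tree. A tree $U$
\emph{dominates} $T$ if its vertex groups are elliptic in $T$. Equivalently, there
is an equivariant map $\phi\colon U\to T$ sending vertices to vertices and edges to
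geodesic segments or points. For such a map, $G_e\le G_f$ whenever $f$ is an edge
of $\phi(e)$.

We use the following standard facts of Bass--Serre theory (see \cite{Se},
\cite{DS}, \cite[Sections 1 and 2]{GL}).

\begin{itemize}
\item[(T1)] An elliptic group fixes a vertex in each invariant subtree. A finitely
generated group that is not elliptic contains a hyperbolic element. It has a
smallest invariant subtree, on which it acts with finite quotient.

\item[(T2)] For a non-elliptic slender group this subtree is a line, its
\emph{axis}, and we call the group \emph{hyperbolic}. Its hyperbolic subgroups have
the same axis. The stabilizer of an edge of the axis is the kernel of the action
on the axis, and the quotient is $\Z$ or $D_\infty$. Extensions of slender groups
by slender groups are slender. Hence a group acting simplicially on a line or a
circle with slender kernel is slender.

\item[(T3)] If a finitely generated group acts with finite quotient and finitely
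generated edge groups, then the vertex groups are finitely generated.

\item[(T4)] Suppose that for each vertex $v$ of $U$ we choose, equivariantly, a
$G_v$-tree in which the groups $G_e$, $e\in E(v)$, are elliptic. We can
\emph{substitute} these trees for the vertices, attaching each edge at a vertex
fixed by its group. This gives a tree $\hat U$ that collapses onto $U$. In
particular, if the edge groups of $U$ are elliptic in $T$, we can substitute $T$
for every vertex. Then $\hat U$ dominates $U$ and $T$, and each of its edge groups
fixes an edge of $U$ or of $T$.
\end{itemize}

A \emph{splitting} is a slender tree with one orbit of edges and no fixed point.
If a slender tree $U$ has no proper invariant subtree, each edge $e$ gives a
splitting $U_e$, by collapsing the edges outside the orbit of $e$. A slender group
is hyperbolic in $U_e$ if and only if it has an axis in $U$ containing a translate
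of $e$.

The next two definitions are from \cite[Definitions 2.1, 3.1, 4.4, 4.5]{FP}.

\begin{defn}[Crossing, minimal splittings]
Two splittings form an \emph{elliptic-elliptic} pair if the edge group of each is
elliptic in the other. They form a \emph{hyperbolic-hyperbolic} pair, or
\emph{cross}, if the edge group of each is hyperbolic in the other. A splitting is
\emph{minimal} if it crosses every splitting in which its edge group is
hyperbolic. Crossing generates an equivalence relation $\sim$ on minimal
splittings. A \emph{class} is an equivalence class with more than one element. In
the terms of \cite{FP}, it is a maximal set of hyperbolic-hyperbolic minimal
splittings.
\end{defn}

Consider an extension $1\to F\to S\to\pi_1\Sigma\to1$, where $\Sigma$ is a compact
$2$-orbifold, possibly with mirrors. We call $\Sigma$ a \emph{base orbifold} of
$S$. A subgroup of $S$ is \emph{peripheral} if its image is conjugate into the
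group of a component of $\partial\Sigma$ or into the finite local group of a point.
A \emph{segment} is an embedded arc with its ends on mirrors. The \emph{group} of a
simple closed curve or segment is the preimage in $S$ of its orbifold fundamental
group. The curve or segment is \emph{essential} if its group is not peripheral.

\begin{defn}[Enclosing groups]
An \emph{enclosing group} for a class $I$ is a vertex group $S$ of a graph of
groups decomposition $\Lambda$ of $G$ such that:
\begin{itemize}
\item[(E1)] All edges of $\Lambda$ are adjacent to the vertex of $S$. Their groups
are slender, peripheral in $S$, and elliptic in each member of $I$. The edge group
of each member of $I$ is conjugate into $S$.
\item[(E2)] $S$ is elliptic in any decomposition with slender edge groups whose
edges all give splittings that are elliptic-elliptic with each member of $I$.
\item[(E3)] $S$ is an extension as above, and $F$ is a normal subgroup of an edge
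group of a member of $I$.
\item[(E4)] Each edge of $\Lambda$ gives a minimal splitting.
\end{itemize}
A \emph{maximal enclosing group} is an enclosing group for some class.
\end{defn}

\section{Saturated trees}

The following trees play the role of pants decompositions.

\begin{defn}[Saturated trees]
A slender tree $U$ with no proper invariant subtree is \emph{saturated} if, for
every vertex $v$:
\begin{itemize}
\item[(S1)] $G_v$ is elliptic in every slender $G_v$-tree in which all the groups
$G_e$, $e\in E(v)$, are elliptic;
\item[(S2)] if $e\in E(v)$ and $G_e=G_v$, then the two endpoints of $e$ are in the
same orbit.
\end{itemize}
\end{defn}

To construct them we use tracks. Let $K$ be a finite simplicial $2$-complex with
$\pi_1K=G$. A \emph{pattern} is a subset of $K$ that misses the vertices, meets
each edge in finitely many points, and meets each triangle in disjoint arcs joining
distinct sides. It is determined up to isotopy by its number of points on each
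edge. Its components are \emph{tracks}. Dunwoody \cite[Theorem 2.2]{D} proved that
\emph{the number of pairwise disjoint, pairwise non-parallel tracks is bounded in
terms of $K$}. The next lemma is a known consequence (compare
\cite[Proposition 5.12]{FP} and \cite[Section 2]{GL}).

\begin{lem}[Accessibility]\label{access}
Let $\A$ be a nonempty family of subgroups of $G$, closed under conjugation and
under taking subgroups. Call a tree an $\A$-tree if its edge groups are in $\A$.
There is an $\A$-tree $U$ that dominates every $\A$-tree in which the edge groups
of $U$ are elliptic.
\end{lem}

\begin{proof}
Let $\phi$ be an equivariant map from the vertices of the universal cover
$\tilde K$ to the vertices of an $\A$-tree $R$. Extend it to edges by geodesics and
to triangles in the usual way, so that the preimage of the midpoints of edges is
an invariant pattern. This pattern has $d(\phi x,\phi y)$ points on an edge $xy$,
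all on different tracks. Its dual tree dominates $R$, and is an $\A$-tree because
the stabilizer of a track fixes an edge of $R$.

By Dunwoody's bound we can choose $R$ and $\phi$ so that the quotient pattern $\Pi$
in $K$ has the largest possible number of parallelism classes of tracks. Let $U$ be
the dual tree, and $\psi$ the natural map from the vertices of $\tilde K$ to $U$.
An edge of $\tilde K$ meets each track at most once, so $\psi$ also has pattern
$\Pi$.

Suppose that the edge groups of $U$ are elliptic in an $\A$-tree $T$. By (T4) there
is an $\A$-tree $\hat U$ that collapses onto $U$ and dominates $T$. Lift $\psi$
equivariantly to $\hat U$. Collapsing takes geodesics to geodesics, so in the
pattern of the lift, the tracks coming from the uncollapsed edges form a copy of
$\Pi$. By the choice of $\Pi$, every other track is parallel to one of these. So the
new dual tree is a subdivision of $U$. It dominates $\hat U$, hence $T$.
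\end{proof}

\begin{prop}[Existence]\label{exist}
Every slender tree $T_0$ is dominated by a saturated tree.
\end{prop}

\begin{proof}
List the elements of $G$ as $g_1,g_2,\dots$. Let $T_n$ be a slender tree that
dominates $T_{n-1}$ and in which $g_n$ is hyperbolic, if there is one. Otherwise let
$T_n=T_{n-1}$. By (T1) we may assume that each $T_n/G$ is finite. Let $\A$ be the
family of slender subgroups that are elliptic in every $T_n$, and let $U$ be given
by Lemma \ref{access}.

We claim that $U$ dominates each $T_n$. Choose $m\ge n$ so that each edge group of
$T_n$ either is in $\A$ or is hyperbolic in $T_m$. Take a map $T_m\to T_n$ and
collapse the edges that it sends to points. The resulting tree $T'$ is dominated by
$T_m$ and dominates $T_n$.

An edge group $D$ of $T'$ is elliptic in $T_m$ and lies in an edge group $C$ of
$T_n$. Suppose that $D$ is hyperbolic in some $T_k$, so that $k>m$. Then $D$ acts
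cocompactly on the axis of $C$ in $T_k$. The image of this axis in $T_m$ is
therefore bounded, and it is $C$-invariant. So $C$ is elliptic in $T_m$ and is not
in $\A$, contrary to the choice of $m$. Thus $T'$ is an $\A$-tree. The edge groups
of $U$ are elliptic in $T_m$, hence in $T'$. So $U$ dominates $T'$, and the claim
follows.

If $g_n$ is hyperbolic in a slender tree dominating $U$, then by construction it
is hyperbolic in $T_n$, hence in $U$. In other words,
\begin{equation}\label{top}
\begin{gathered}
\text{an element that is elliptic in $U$ is elliptic}\\
\text{in every slender tree dominating $U$.}
\end{gathered}
\end{equation}
This property depends only on the family of elliptic subgroups of $U$. That family
does not change when we pass to an invariant subtree. Nor does it change when we
collapse the orbit of an edge $e=vw$ violating (S2) at $v$, since the new vertex
groups are the conjugates of $G_w$. After finitely many such steps $U$ has no proper
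invariant subtree and satisfies (S2).

Finally, let $Y$ be a $G_v$-tree as in (S1) and substitute it for $v$. By
\eqref{top}, every element of $G_v$ is elliptic in $Y$. By (T3) and (T1), so is
$G_v$.
\end{proof}

\section{Orbifolds from a saturated tree}

In this section $U$ is a saturated tree.

\subsection{Counting axes}
Let $T$ be a slender tree. For an edge $e$ of $U$, let $\ell_e=\ell_e(T)$ be the
axis of $G_e$ in $T$, with $\ell_e=\emptyset$ if $G_e$ is elliptic. For an edge $f$
of $T$, put
\[
L_f=\bigcup\{\,e : f\subset\ell_e\,\}\subset U .
\]
If $G_v$ is not elliptic in $T$, let $Y_v=Y_v(T)$ be its smallest invariant subtree,
which exists by (T3). It contains $\ell_e$ for every $e\in E(v)$.

We apply (S1) through the following lemma. The tree in its proof is the skeleton
of a transverse covering, as in \cite{G}.

\begin{lem}[Coning off]\label{cone}
Let $Y$ be a $G_v$-tree that is not a point and has no proper invariant subtree.
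Let $\{Z_i\}$ be an invariant family of subtrees such that each edge lies in exactly
one of them. Suppose that each $G_e$, $e\in E(v)$, is elliptic in $Y$ or preserves
some $Z_i$. Suppose also that for each vertex $y\in Z_i$ the stabilizer of the pair
$(y,Z_i)$ is slender. Then some $Z_i$ equals $Y$.
\end{lem}

\begin{proof}
Replace each $Z_i$ by the cone on its vertex set. This gives a slender $G_v$-tree
in which all $G_e$ are elliptic. By (S1), $G_v$ fixes a vertex of it. This is not a
vertex of $Y$, so $G_v$ preserves some $Z_i$.
\end{proof}

\begin{prop}[Two axes]\label{twoaxes}
Let $T$ be any slender tree.
\begin{enumerate}
\item If $L_f\ne\emptyset$, then $G_f$ is hyperbolic in $U$ and $L_f$ is its axis.
\item If $G_v$ is not elliptic in $T$, then each edge $f$ of $Y_v$ lies in $\ell_e$
for exactly two edges $e\in E(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that in (2) there are at least two such edges. Let $Y$ be obtained
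from $Y_v$ by collapsing the edges outside the $G_v$-orbit of $f$. If $f$ lies on no
$\ell_e$, then all $G_e$ are elliptic in $Y$, contrary to (S1).

Suppose that $f\subset\ell_e$ for exactly one $e\in E(v)$. Then each edge of $Y$ lies
in the image of exactly one line $\ell_{ge}$, $g\in G_v$, and the stabilizer of this
image is the slender group $G_{ge}$. The remaining edge groups at $v$ are elliptic
in $Y$. By Lemma \ref{cone} one of the lines is all of $Y$, so $G_v=G_e$. By (S2),
some $h\in G$ takes the other endpoint of $e$ to $v$. Then $he\in E(v)$, and
$he\ne e$ because there are no inversions. The group $G_{he}$ is conjugate to $G_e$,
so it is hyperbolic in $T$. It lies in $G_v=G_e$, so $\ell_{he}=\ell_e$ contains $f$.
This is a contradiction.

It follows that for any edge $f$ of $T$ the forest $L_f$ has no vertex of valence
one. There are finitely many $G$-orbits of pairs $(e,f)$ with $f\subset\ell_e$, so
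$L_f/G_f$ is finite. As $G_f$ is slender, it preserves a vertex or has an axis in
$U$; call this set $A$. The distance to $A$ is bounded on $L_f$. If its maximum were
positive, it would be attained at a vertex of valence one. Hence $L_f\subset A$. If
$L_f$ is nonempty, then $A$ is a line and $L_f=A$. This proves (1). The number of
edges in (2) is the valence of $v$ in $L_f$, so it is two.
\end{proof}

\subsection{The surface at a vertex}
Suppose that $G_v$ is not elliptic in $T$. For a vertex $y$ of $Y_v$, the
\emph{Whitehead graph} $\mathrm{Wh}(y)$ has a vertex for each edge of $Y_v$ at $y$.
For each $e\in E(v)$ with $y\in\ell_e$, it has an edge joining the two edges of
$\ell_e$ at $y$. By Proposition \ref{twoaxes} its components are circles or lines.

\begin{lem}[Connectedness]\label{conn}
Any two edges in $E(v)$ with nonempty axes are joined by a sequence of edges in
$E(v)$ in which consecutive axes share an edge. Each $\mathrm{Wh}(y)$ is connected.
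\end{lem}

\begin{proof}
Lying on a common axis $\ell_e$, $e\in E(v)$, generates an equivalence relation on
the edges of $Y_v$. Its equivalence classes form subtrees $Z_i$. Fix $y$, and for an
edge $f$ let $\pi(f)$ be the edge at $y$ that points toward $f$. If $f$ and $f'$ lie
on a common axis, then $\pi(f)$ and $\pi(f')$ are equal or adjacent in
$\mathrm{Wh}(y)$. So the edges of $Z_i$ at $y$ lie in one component of
$\mathrm{Wh}(y)$. The stabilizer of $(y,Z_i)$ acts on this circle or line, and the
kernel fixes an edge of $T$. Hence this stabilizer is slender. By Lemma \ref{cone}
there is only one $Z_i$, which gives both statements.
\end{proof}

For each $e\in E(v)$ attach a strip $\ell_e\times[0,1]$ to $Y_v$ along
$\ell_e\times\{0\}$. This gives a contractible square complex on which $G_v$ acts
with finite quotient. Each edge of $Y_v$ lies in two squares. The link of a vertex
$y\in Y_v$ is a subdivision of $\mathrm{Wh}(y)$, so it is a circle or a line. When it
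is a line, remove the open ball of radius $1/3$ about $y$, leaving a boundary line
$b_y$. Call the result $P_v(T)$. It is a surface whose boundary components are the
lines $b_y$ and the lines $\ell_e\times\{1\}$. It is simply connected, because coning
off lines does not change the homotopy type. Let $F_v(T)$ be the kernel of the
action of $G_v$ on $P_v(T)$.

\begin{lem}[Fiber]\label{fiber}
If $e\in E(v)$ and $\ell_e\neq\emptyset$, then $F_v(T)$ is the kernel of the action
of $G_e$ on $\ell_e$. The group $G_v/F_v(T)$ acts properly and cocompactly on
$P_v(T)$. The stabilizer of a boundary line acts on it cocompactly with kernel
$F_v(T)$, and is slender.
\end{lem}

\begin{proof}
The square over an edge $f$ in the strip of $e$ has stabilizer $G_e\cap G_f$. This
group is the kernel of the action of $G_e$ on $\ell_e$, and it fixes the square
pointwise. A cellular automorphism of a connected surface that fixes a $2$-cell
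pointwise fixes the adjacent cells, hence all cells. So $G_e\cap G_f=F_v(T)$. Thus
$G_v/F_v(T)$ permutes the $2$-cells of the locally finite complex $P_v(T)$ freely,
with finitely many orbits. This gives the second statement. The third follows
because a boundary edge lies in only one $2$-cell.
\end{proof}

Call a vertex or an edge of $U$ \emph{flexible} if its group is not universally
elliptic. By (S1), the flexible vertices are exactly the endpoints of flexible
edges. A flexible edge at $v$ may be elliptic in the particular tree $T$. We show
that it nevertheless has its own boundary line in $P_v(T)$.

\begin{lem}[Boundary lines]\label{lines}
Suppose that $G_v$ is not elliptic in $T$.
\begin{enumerate}
\item If $G_v$ is slender, there are exactly two flexible edges at $v$. They have
the same group, which has index at most two in $G_v$.
\item If $G_v$ is not slender, $F_v(T)$ does not depend on $T$.
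\item There is an injective $G_v$-equivariant map $e\mapsto\lambda_{v,e}$ from the
flexible edges at $v$ to the boundary lines of $P_v(T)$, such that
$\lambda_{v,e}=\ell_e\times\{1\}$ when $\ell_e\ne\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $G_v$ is slender. Then $Y_v$ is a line, so exactly two edges
$e,e'\in E(v)$ have nonempty axes. They are permuted by $G_v$, so $G_e=G_{e'}$ has
index at most two. Hence $e$ and $e'$ are also the two edges with nonempty axes in
any other slender tree in which $G_v$ is hyperbolic. This proves (1), and (3) in
this case.

Suppose that $G_v$ is not slender, and let $T'$ be any slender tree in which it is
not elliptic. By (T2), $Y_v(T')$ is not a line. The slender normal subgroup $F_v(T)$
is therefore elliptic in $T'$, since otherwise $G_v$ would preserve its axis. Its
fixed set is $G_v$-invariant and so contains $Y_v(T')$.

Distinct edges at $v$ cannot have the same nonempty axis in $T'$. Indeed, no third
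axis could share an edge with this line, so by Lemma \ref{conn} the line would be
all of $Y_v(T')$. It follows that
\begin{equation}\label{stab}
\text{if $\ell_e(T')\ne\emptyset$, its stabilizer in $G_v$ is $G_e$.}
\end{equation}
So $F_v(T)$ lies in such a $G_e$ and acts trivially on its axis. Thus
$F_v(T)\le F_v(T')$, and (2) follows by symmetry.

Let $e$ be a flexible edge at $v$, and take $T'$ in which $G_e$ is hyperbolic. By the
last paragraph, no other edge at $v$ has group $G_e$. A slender group containing
$G_e$ preserves $\ell_e(T')$, so by \eqref{stab} $G_e$ is a maximal slender subgroup
of $G_v$. Also $G_e/F_v(T)$ is infinite, by (2).

If $\ell_e(T)\ne\emptyset$, then $G_e$ preserves $\ell_e\times\{1\}$. Otherwise it
fixes a vertex $y$ of $Y_v(T)$. This vertex was removed, since the action is proper,
so $G_e$ preserves $b_y$. In both cases $G_e$ is the whole stabilizer of the line, by
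Lemma \ref{fiber} and maximality. Take this line as $\lambda_{v,e}$ for one $e$ in
each orbit, and extend equivariantly. The map is injective because distinct
flexible edges at $v$ have distinct groups.
\end{proof}

\subsection{Gluing the surfaces}

\begin{prop}[Base orbifold]\label{orbifold}
Let $W$ be a component of the union of the flexible edges of $U$, and let $S$ be
its stabilizer. There is an extension $1\to F\to S\to\pi_1\Sigma\to1$, with $\Sigma$
a compact $2$-orbifold, such that:
\begin{enumerate}
\item for every edge $e\subset W$, the group $G_e$ contains $F$ and is the group of
an essential simple closed curve or segment on $\Sigma$;
\item every universally elliptic subgroup of $S$ is peripheral.
\end{enumerate}
\end{prop}

\begin{proof}
The group $S$ contains $G_v$ for all $v\in W$, and $W/S$ is finite. We choose slender
trees $T_v$, constant on $S$-orbits, such that $G_v$ is not elliptic in $T_v$ and the
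groups $F_v(T_v)$ all coincide.

If all $G_v$, $v\in W$, are slender, then all edges of $W$ have the same group, by
Lemma \ref{lines}(1). We take for every $T_v$ a single tree in which this group is
hyperbolic.

Otherwise any choice will do. To see this, let $e\subset W$. Walking from $e$ to a
nearest vertex with non-slender group, we find an edge at that vertex with group
$G_e$. By Lemmas \ref{fiber} and \ref{lines}(2), the kernel of the action of $G_e$ on
its axis is then the same in all slender trees in which $G_e$ is hyperbolic. For
each endpoint $v$ of $e$ this kernel equals $F_v(T_v)$, by Lemma \ref{lines}(1) if
$G_v$ is slender and by Lemma \ref{lines}(2) if it is not.

Let $F$ be the common value of $F_v(T_v)$. It is normal in $S$. In both cases, for
every $e\subset W$,
\begin{equation}\label{kernel}
\text{$F$ is the kernel of $G_e$ on its axis in some slender tree.}
\end{equation}
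In particular $G_e/F$ is $\Z$ or $D_\infty$.

The group $S$ acts on the disjoint union of the surfaces $P_v=P_v(T_v)$. For an edge
$e=vw$ of $W$, the group $G_e/F$ acts faithfully, properly and cocompactly on both
$\lambda_{v,e}$ and $\lambda_{w,e}$. Two such actions on a line are conjugate by a
piecewise linear homeomorphism. Glue the two lines by such a homeomorphism, for one
$e$ in each orbit, and extend equivariantly.

We obtain a surface $P$. It is simply connected, being a tree of simply connected
surfaces glued along lines. The group $S/F$ acts on it faithfully, properly and
cocompactly. So $\Sigma=P/S$ is a compact $2$-orbifold with fundamental group $S/F$.
A subgroup of $S$ is peripheral exactly when it fixes a point of $P$ or preserves a
component of $\partial P$.

(1) The glued lines are disjoint, and the line of $e$ has stabilizer $G_e$, which
preserves its two sides. So it projects to a simple closed curve or a segment with
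group $G_e$. Since $G_e/F$ is infinite, $G_e$ fixes no point of $P$.

Suppose that $G_e$ preserves a component of $\partial P$. This is an unglued line
$b_y$ in some $P_v$, so $G_e$ fixes $v$ and $y$. Let $d$ be the edge at $v$ pointing
toward $e$. Then $G_e\le G_d$, with finite index by \eqref{kernel}. So $G_d$ is
elliptic in $T_v$, and $\lambda_{v,d}=b_{y'}$ for some $y'\ne y$. Now $G_e$ fixes the
segment $[y,y']$, and hence a point of $P$. This is a contradiction.

(2) A universally elliptic subgroup $H\le S$ fixes a vertex $v\in W$ and a vertex
$y\in Y_v(T_v)$. So it fixes a point of $P_v$ or preserves $b_y$. If $b_y$ is not in
$\partial P$, then $b_y=\lambda_{v,e}$ for some $e$, and $H\le G_e$. In that case
$HF/F$ is finite by \eqref{kernel}, so $H$ fixes a point of $b_y$.
\end{proof}

\section{JSJ-decomposition}

\subsection{The decomposition}
Fix a saturated tree $U$. Let $J$ be the tree obtained by collapsing its flexible
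edges, and let $\Gamma=J/G$. The edge groups of $J$ are slender and universally
elliptic. A vertex group of $J$ either is universally elliptic or is the stabilizer
$S$ of a component $W$ as in Proposition \ref{orbifold}. We call these stabilizers
the \emph{flexible groups}. The construction is now finished, and it remains to
compare $\Gamma$ with the definitions of Section 2. We will often use two remarks.

\begin{itemize}
\item[(J1)] A subgroup that is not universally elliptic fixes no edge of $J$, so it
fixes at most one vertex.
\item[(J2)] Each edge of $J$ gives a splitting that is minimal and crosses no
splitting, because its group is universally elliptic. Hence the edge group of any
minimal splitting is elliptic in all these splittings, and so in $J$.
\end{itemize}

\begin{lem}[Splittings of a flexible group]\label{dich}
Suppose that the stabilizer $S$ of $W$ is not elliptic in a slender tree $T$. Then
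there are edges $e\subset W$ and $f\subset T$ such that $f\subset\ell_e$ or
$G_e\le G_f$. In both cases $G_f\cap S$ is not universally elliptic.
\end{lem}

\begin{proof}
If $f\subset\ell_e$ for some $e\subset W$, then the axis $L_f$ of $G_f$ contains $e$
and consists of flexible edges. So it lies in $W$, and $G_f\le S$. Otherwise every
$G_v$, $v\in W$, is elliptic in $T$ by (S1), so there is an $S$-equivariant map
$W\to T$. It is not constant, so the image of some edge $e$ contains an edge $f$.
Then $G_e\le G_f\cap S$.
\end{proof}

\begin{lem}[Independence of $U$]\label{indep}
All saturated trees give the same flexible groups.
\end{lem}

\begin{proof}
Let $J'$ come from another saturated tree. By Lemma \ref{dich}, a flexible group $S$
of $J$ is elliptic in $J'$. So it lies in a flexible group $S'$ of $J'$. Likewise $S'$
lies in a flexible group of $J$, which is $S$ by (J1).
\end{proof}

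So in every saturated tree $U'$, a flexible group $S$ is the stabilizer of a
component $W'$ of the union of the flexible edges. We call the splittings $U'_e$,
for all $U'$ and all $e\subset W'$, the \emph{curve splittings} of $S$.

\begin{lem}[Curve splittings]\label{curve}
Let $S$ be a flexible group.
\begin{enumerate}
\item The curve splittings of $S$ are minimal.
\item A slender subgroup $D\le S$ that is not universally elliptic is hyperbolic in
a curve splitting of $S$.
\item If $S$ is not elliptic in a slender tree $T$, then some edge group of $T$ is
hyperbolic in a curve splitting of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that the group of $e\subset W'$ is hyperbolic in a splitting $T$, and let
$f\subset\ell_e$. By Proposition \ref{twoaxes}, $G_f$ has an axis in $U'$ through $e$.
So $T$ crosses $U'_e$.

(2) By Proposition \ref{exist}, $D$ is hyperbolic in some saturated tree $U'$. It
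preserves $W'$, so its axis lies in $W'$.

(3) Apply (2) to the group $G_f\cap S$ of Lemma \ref{dich}.
\end{proof}

\subsection{Hyperbolic-hyperbolic splittings}
For a flexible group $S$, let $I_S$ be the set of minimal splittings in which $S$ is
not elliptic. Note that two minimal splittings cross as soon as a subgroup of an
edge group of one is hyperbolic in the other.

\begin{prop}[Classes]\label{classes}
\
\begin{enumerate}
\item A minimal splitting $T$ over $C$ is in $I_S$ if and only if $C$ is conjugate
into $S$ and is not universally elliptic. In particular $I_S$ contains the curve
splittings of $S$.
\item A minimal splitting whose edge group is not universally elliptic lies in
$I_S$ for exactly one flexible vertex group $S$ of $\Gamma$.
\item The classes are exactly the sets $I_S$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $T\in I_S$, take $f$ as in Lemma \ref{dich}. By (J2), $G_f$ fixes a vertex of
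$J$. By (J1) applied to $G_f\cap S$, it is the vertex of $S$. Conversely, suppose that
$C\le S$ is not universally elliptic. By Lemma \ref{curve}, $T$ crosses a curve
splitting of $S$. So a subgroup of $S$ is hyperbolic in $T$.

(2) This follows from (1), (J1) and (J2).

(3) By (2), each member of a class lies in some $I_S$. By (1), a minimal splitting
that crosses a member of $I_S$ is in $I_S$. We have just seen that each member of
$I_S$ crosses a minimal splitting. It remains to show that all members of $I_S$ are
equivalent.

Let $T\in I_S$, and take $e\subset W$ and $f$ as in Lemma \ref{dich}. If
$f\subset\ell_e$, then $T$ crosses $U_e$. If $G_e\le G_f$, then a curve splitting in
which $G_e$ is hyperbolic crosses both $T$ and $U_e$. So $T\sim U_e$. As $W$ is
connected, it suffices to prove that $U_e\sim U_{e'}$ when $e,e'\subset W$ share a
vertex $v$.

Choose curve splittings $T$ and $T'$ in which $G_e$ and $G_{e'}$, respectively, are
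hyperbolic. If $T$ and $T'$ cross, we are done. Otherwise the edge groups of $T$ are
elliptic in $T'$, and (T4) gives a slender tree $\hat T$ dominating both. By Lemma
\ref{conn} there are edges $e=e_0,\dots,e_n=e'$ at $v$ such that
$\ell_{e_{i-1}}(\hat T)$ and $\ell_{e_i}(\hat T)$ share an edge $f_i$. By Proposition
\ref{twoaxes}, $G_{f_i}$ is hyperbolic in $U_{e_{i-1}}$ and in $U_{e_i}$. It fixes an
edge of $T$ or of $T'$, and that splitting crosses both. So
$U_{e_{i-1}}\sim U_{e_i}$.
\end{proof}

\begin{prop}[Edge groups are curve groups]\label{realize}
Let $T\in I_S$, and let $f$ be an edge of $T$ whose group $C$ lies in $S$. Then $C$ is
the group of an essential simple closed curve or segment on a base orbifold of $S$.
\end{prop}

\begin{proof}
Since $T$ crosses a curve splitting and has one orbit of edges, there is a saturated
tree $U_1$ in which $L_f\ne\emptyset$. So $L_f$ is the axis of $C$ in $U_1$. By
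Proposition \ref{exist} there is also a saturated tree $U_2$ with a map
$\phi\colon U_2\to T$. For an edge $e\subset L_f$, the group $G_e$ is hyperbolic in
$T$, hence in $U_2$. Let $D_e$ be the set of edges $d\subset\ell_e(U_2)$ with
$f\subset\phi(d)$.

The restriction of $\phi$ to $\ell_e(U_2)$ is a periodic path from one end of
$\ell_e(T)$ to the other. It therefore passes through $f$ a finite, odd number of
times. So $D_e$ consists of an odd number of edges of a line.

If $d\in D_e$, then $G_d\le C$. By Proposition \ref{twoaxes}, applied to $U_1$ and the
slender tree $U_2$, the set $L_d$ is the axis of $G_d$ in $U_1$. Hence $L_d=L_f$, so
$d\in D_{e'}$ for every $e'\subset L_f$. Thus $D_e$ does not depend on $e$, and so it
is $C$-invariant. Therefore $C$ fixes its middle edge $d$, and $C=G_d$.

The edge $d$ of $U_2$ is flexible. By Lemma \ref{indep} and (J1), its component has
stabilizer $S$. Now apply Proposition \ref{orbifold} to $U_2$.
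\end{proof}

\subsection{Maximal enclosing groups}

\begin{prop}[Enclosing groups]\label{enclosing}
A flexible group $S$ is an enclosing group for $I_S$, with any of the base orbifolds
given by Proposition \ref{orbifold}. Conversely, every enclosing group $S'$ for $I_S$
is conjugate to $S$, and the edge groups of $\Gamma$ adjacent to $S$ are peripheral
for the given base orbifold of $S'$.
\end{prop}

\begin{proof}
Collapse the edges of $\Gamma$ that are not adjacent to the vertex of $S$. Then (E1)
holds by Propositions \ref{orbifold}(2) and \ref{classes}(1). Condition (E2) holds by
Lemma \ref{curve}(3), (E3) by Proposition \ref{orbifold}(1), and (E4) by (J2).

Now let $S'$ be an enclosing group for $I_S$, and let $R$ be the tree of its
decomposition $\Lambda$. By (E1) and Lemma \ref{curve}(3), $S$ fixes a vertex $x$ of
$R$. Let $e\subset W$. The group $G_e$ is hyperbolic in a member of $I_S$, so it fixes
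no edge of $R$, and $x$ is its only fixed vertex. It is conjugate into $S'$, so after
conjugation $S'=G_x\ge S$. By (E2) and (J2), $S'$ is elliptic in $J$. Hence $S'=S$ by
(J1).

The edge groups of $R$ are conjugate into $S$ and elliptic in all members of $I_S$. By
Lemma \ref{curve}(2) they are universally elliptic. So $J$ dominates $R$, by Lemma
\ref{dich}. Let $\epsilon$ be an edge of $J$ joining the vertex of $S$ to a vertex $u$.
If $G_u\le S$, then $G_u=G_\epsilon$ is universally elliptic. In $U$, the edge
$\epsilon$ would then join a flexible vertex to a non-flexible vertex with group
$G_\epsilon$, contrary to (S2). So $G_u$ fixes a vertex of $R$ other than $x$. Therefore
$G_\epsilon$ fixes an edge of $R$ at $x$, and it is peripheral by (E1).
\end{proof}

\subsection{The main theorems}
By Propositions \ref{classes}(3) and \ref{enclosing}, the maximal enclosing groups
are exactly the flexible groups. In particular, the non-enclosing vertex groups of
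$\Gamma$ are universally elliptic.

\begin{thm}[Minimal splittings]\label{main1}
The decomposition $\Gamma$ has the properties {\rm(1)--(4)} stated in the
introduction.
\end{thm}

\begin{proof}
Property (1) holds by construction, (2) is (J2), and (3) is Proposition
\ref{enclosing}. Property (4a) follows from parts (1) and (3) of Lemma \ref{curve}.

In (4b), $C$ is not universally elliptic. By Proposition \ref{classes}, exactly one
enclosing vertex group $S$ contains a conjugate of $C$, and it is the only vertex
group that is not elliptic in $T$. The curve or segment is given by Proposition
\ref{realize}. The edge groups of $\Gamma$ are elliptic in $T$, so by (T4) we can
substitute for the vertex of $S$ the smallest $S$-invariant subtree of $T$. The new
edge groups fix edges of $T$ and the new vertex groups fix vertices of $T$.
\end{proof}

\begin{thm}[Arbitrary splittings]\label{main2}
For every splitting $T$ over a slender group $C$, the decomposition $\Gamma$ has the
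properties {\rm(1)} and {\rm(2)} stated in the introduction.
\end{thm}

\begin{proof}
The non-enclosing vertex groups are elliptic in $T$. If an enclosing vertex group is
not, then $C$ is hyperbolic in a minimal splitting, by Lemma \ref{curve}. This proves
(1). For (2), substitute as above for each enclosing vertex group that is not
elliptic in $T$.
\end{proof}

\section{Final remarks}

By Lemma \ref{dich}, $J$ dominates every slender tree with universally elliptic edge
groups. So it is also a JSJ tree in the sense of \cite{GL}, and Proposition
\ref{orbifold} describes its flexible vertex groups, including the slender ones. A
reader who wants the theorem only in that form can stop after Lemma \ref{dich}. We
have not discussed the relative decompositions or the other classes of edge groups
that are treated in \cite{GL}.

Finite presentation was used only in Lemma \ref{access}. The results of Section 4
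hold for a saturated tree of any finitely generated group.

Condition (S2) does the work that minimality does in \cite{FP}, and it cannot be
dropped. The following example is adapted from \cite[Remark 3.2]{FP}.

\begin{example}
Let $G=\Z^2*H$, where $\Z^2=\langle a,b\rangle$ and $H=SL_3(\Z)$. Write $\Z^2$ as a
loop at a vertex $u$, with vertex and edge group $\langle a\rangle$. Join $u$ to a
second vertex $v$ with group $\langle a\rangle$ by an edge with group
$\langle a\rangle$. Join $v$ to a vertex with group $H$ by an edge with trivial group.
Since $H$ fixes a point in every tree \cite{Se}, the Bass--Serre tree satisfies (S1).
In the HNN splitting of $G$ over $\langle b\rangle$ with stable letter $a$, the count
of axes is three at $u$ and one at $v$. Collapsing the edge $uv$, as (S2) requires,
makes it two.
\end{example}

\begin{thebibliography}{GL}

\bibitem[BF]{BF} M. Bestvina, M. Feighn, \emph{Bounding the complexity of simplicial
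group actions on trees}, Invent. Math. 103 (1991), 449--469.

\bibitem[B]{B} B. H. Bowditch, \emph{Cut points and canonical splittings of
hyperbolic groups}, Acta Math. 180 (1998), 145--186.

\bibitem[DF]{DF} G.-A. Diao, M. Feighn, \emph{The Grushko decomposition of a finite
graph of finite rank free groups: an algorithm}, Geom. Topol. 9 (2005), 1835--1880.

\bibitem[D]{D} M. J. Dunwoody, \emph{The accessibility of finitely presented groups},
Invent. Math. 81 (1985), 449--457.

\bibitem[DS]{DS} M. J. Dunwoody, M. E. Sageev, \emph{JSJ-splittings for finitely
presented groups over slender groups}, Invent. Math. 135 (1999), 25--44.

\bibitem[FP]{FP} K. Fujiwara, P. Papasoglu, \emph{JSJ-decompositions of finitely
presented groups and complexes of groups}, Geom. Funct. Anal. 16 (2006), 70--125;
arXiv:math/0507424.

\bibitem[G]{G} V. Guirardel, \emph{Limit groups and groups acting freely on
$\mathbb R^n$-trees}, Geom. Topol. 8 (2004), 1427--1470.

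\bibitem[GL]{GL} V. Guirardel, G. Levitt, \emph{JSJ decompositions of groups},
Ast\'erisque 395 (2017); arXiv:1602.05139.

\bibitem[JS]{JS} W. Jaco, P. B. Shalen, \emph{Seifert fibered spaces in
$3$-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem[J]{J} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with
boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[NS]{NS} W. D. Neumann, G. A. Swarup, \emph{Canonical decompositions of
$3$-manifolds}, Geom. Topol. 1 (1997), 21--40.

\bibitem[RS]{RS} E. Rips, Z. Sela, \emph{Cyclic splittings of finitely presented
groups and the canonical JSJ decomposition}, Ann. of Math. 146 (1997), 53--109.

\bibitem[S]{S} Z. Sela, \emph{Structure and rigidity in (Gromov) hyperbolic groups and
discrete groups in rank $1$ Lie groups II}, Geom. Funct. Anal. 7 (1997), 561--593.

\bibitem[Se]{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

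\bibitem[W]{W} H. Wilton, \emph{One-ended subgroups of graphs of free groups with
cyclic edge groups}, Geom. Topol. 16 (2012), 665--683.

\end{thebibliography}

\end{document}
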